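\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[a4paper]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}{\noindent {\bf Proof}.}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EX}{\mathcal{E}}

\begin{document}

\title{The power of two choices against an adaptive adversary who controls arrivals, sizes and service}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\noindent{\bf Abstract}.
Customers sample $L\ge2$ out of $N$ single server queues and join the shortest.
All the rest is left to an adversary who observes the network: arrival times, customer sizes,
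tie-breaking, order of service, and abandonments.
We require that servers do not idle, that the work offered in any time $t$ be at most
$N(\rho t+b)$ with $\rho<1$, and that the sizes respect a tail envelope.
For light envelopes, we prove that at all times the fraction of queues of length at least $k$
decays like $\exp(-cL^k)$, and that the longest queue is at most $\log\log N/\log L+O(1)$
with high probability. These are the orders known for the Markovian network.
For an envelope $y^{-\beta}$ we find the worst possible tail exponents; the decay stays doubly
exponential exactly when $\beta>L/(L-1)$. Processor sharing restores the Markovian orders for
every $\beta>1$. The results extend to feed-forward networks.
There is no mean-field limit in this setting. The main tool is a Lyapunov function which
contracts across dyadic time scales once a small set of atypical queues is discarded.
\end{small}
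\bigskip\hrule

\section{Introduction}

\subsection{Preliminaries}

Fix $L\ge2$, and consider $N\ge 2L$ queues with infinite buffers, empty at time $0$.
Customers arrive one at a time, each with a size, which is the amount of work it requires.
An arriving customer samples $L$ queues uniformly, with or without replacement,
independently of its size and of the past. It joins one of the shortest of these, lengths
being read just before its arrival.

The remaining decisions are taken by an adversary, and are only required to be adapted to a
filtration $(\mathcal F_t)$ which contains the history of the network.
The adversary chooses the arrival times and the sizes, and breaks ties.
It divides the effort of each server among the customers present: residual sizes decrease
absolutely continuously, at total rate at least $1$ in each nonempty queue.
A customer leaves when its residual size vanishes, and the adversary may also remove it earlier.

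Let $N\nu(dt,dy)$ be the compensator of the point process of arrival times and sizes.
We fix $0<\rho<1$, $b\ge0$, and a nonzero finite measure $H$ on $(0,\infty)$ with finite first
moment, and write $\bar H(y)=H((y,\infty))$. Our standing assumptions are that almost surely
\begin{align}
\int_{I\times(0,\infty)} y\,\nu(dt,dy)&\le \rho|I|+b &&\text{for all bounded intervals } I,
\label{load}\\
\nu\bigl((t,t+1]\times(y,\infty)\bigr)&\le \bar H(y) &&\text{for all } t,y\ge0 .
\label{env}
\end{align}

There are two basic examples. If all the coin tosses of the adversary are included in
$\mathcal F_0$, then the time and size of each arrival are known at the previous one, and
$N\nu$ is the arrival process itself. The assumptions then restrict the realized input, and
(\ref{load}) is the usual constraint of network calculus~\cite{Cruz} and of adversarial queueing
theory~\cite{BKRSW}. At the other extreme, Poisson arrivals at rate $N\rho$ with i.i.d.\ sizes
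of law $G$ and mean $1$ satisfy the assumptions with $b=0$ and $H=\rho G$.

Let $X_i(t)$ be the length of queue $i$ and $W_i(t)$ its workload. We study
\[
R_t(k)=\frac1N\sum_{i=1}^N\One_{X_i(t)\ge k}\,,
\qquad
X^*_t=\max_{1\le i\le N}\ \sup_{t\le s\le t+1}X_i(s)\,.
\]

\subsection{Previous results: stochastic input and oblivious deletions}

For Poisson arrivals and exponential sizes, Vvedenskaya et al.~\cite{VDK} and
Mitzenmacher~\cite{Mitz} found the large $N$ equilibrium tail $\rho^{(L^k-1)/(L-1)}$.
Graham proved chaoticity~\cite{Gra00} and functional central limit theorems~\cite{Gra05}.
Luczak and McDiarmid~\cite{LM} showed that the longest queue is $\log\log N/\log L+O(1)$.
This doubly exponential decay is the reason for the practical interest of the model.
Graham~\cite{Gra05} points to its robustness, on the evidence of examples and simulations
in \cite{Mitz,Turner}. Our aim is to turn this robustness into a theorem.

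For i.i.d.\ sizes of general law, stability is due to Foss and Chernova~\cite{FC} for FIFO, and to
Bramson~\cite{Bra} for all non-idling disciplines. Bramson also proves that the equilibrium
marginals are tight in $N$. Bramson, Lu and Prabhakar~\cite{BLP10,BLP13} compute equilibrium
tails under the ansatz that the queues are asymptotically independent. They prove this
ansatz in~\cite{BLP12} for small loads, and for FIFO when the hazard rate is decreasing.
For FIFO and a size tail $y^{-\beta}$, they find doubly exponential, exponential or polynomial
decay according as $\beta$ is larger than, equal to, or smaller than $L/(L-1)$.
Agarwal and Ramanan~\cite{AR} study the tails of the invariant states of the limit equations.
All these tail computations concern a fixed point, and need a time-homogeneous stochastic model.

Adversaries have been considered for balls and bins. The static bound of Azar et al.~\cite{ABKU}
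was extended to sequences of insertions and deletions by Cole et al.~\cite{Cole} and
V\"ocking~\cite{Voc}; see Bansal and Kuszmaul~\cite{BK} for the limits of such extensions.
In these works the sequence is fixed before the random choices are made, and the number of
balls present is bounded by assumption. Neither holds in a queue. The departure time of a
customer depends on the choices of the others, and a bound on the number of customers has
to be proved.

\subsection{The outline of this paper}

Routing balances the numbers of customers, whereas stability is a matter of work, and our
adversary can separate the two. It can make a queue look long by keeping customers whose service
is almost complete. It can also hide much work in a short queue, by starving a few large
customers. The main difficulty is to show, at every load $\rho<1$, that most queues nevertheless
stay bounded with overwhelming probability.

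Section~\ref{Sres} states the results. Section~\ref{Slyap} constructs a Lyapunov function for one
queue. Its first term, a truncated workload multiplied by a slowly increasing function of the
length, is an idea of Bramson~\cite{Bra}, as is the use of larger weights for large residual
sizes. We add terms which detect starvation.

In Section~\ref{Sbulk} we go back in time along dyadic scales, and discard the queues with
atypical arrivals at some scale. For the others, the value of the Lyapunov function plus a
multiple of its empirical average satisfies a maximum principle.
Section~\ref{Stail} deduces the tail bounds by an induction on levels, in the manner
of~\cite{ABKU}. The recursions which arise there for heavy tails are those of~\cite{BLP13}.

\section{The main results}
\label{Sres}

\subsection{Preliminaries}

Constants $c>0$ and $C<\infty$ may change from line to line. They depend on $L,\rho,b,H$ and on
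the parameters of each statement, but never on $N$, on $t$, or on the adversary. We make no
attempt to control their dependence on $\rho$.

We say that the envelope is {\em light\/} if $\bar H(y)\le C\exp(-(\log y)^q)$ for some $q>1$ and
all $y\ge1$. This covers bounded, exponential, Weibull and log-normal sizes. We say that it
has {\em index\/} $\beta>1$ if $\bar H(y)\le Cy^{-\beta}$, and we then set $\alpha=\beta-1$.
By {\em processor sharing\/} we mean that each customer in a queue of length $n$ is served at rate
at least $1/n$.

We say that {\em the tails are bounded by\/} a sequence $\bar u$ if for each $0<\gamma<1$ and all $N$ and $t$
\begin{equation}
\label{bdd}
\PP\Bigl(R_s(k)\le\max\{\bar u(k),N^{\gamma-1}\}\text{ for all }k\ge1,\ s\in[t,t+1]\Bigr)
\ge 1-C\exp(-N^\gamma/2)\,.
\end{equation}
This implies $\limsup_N\sup_t\EE(R_t(k))\le\bar u(k)$. Since our bounds are uniform in time, they
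also hold in equilibrium whenever the network converges to one in total variation.

\subsection{Bounds which are uniform over time and over adversaries}

The first result uses only the standing assumptions.

\begin{thm}
\label{bulk}
For every $\varepsilon>0$ there is $K<\infty$ such that, for all $N$ and $t$,
\[
\PP\Bigl(\mathrm{Card}\Bigl\{i:\sup_{t\le s\le t+1}\bigl(X_i(s)+W_i(s)\bigr)>K\Bigr\}
>\varepsilon N\Bigr)\le\ee^{-N}.
\]
\end{thm}

Our main result is that the adversary can change neither the order of the tail nor the leading
term of the longest queue.

\begin{thm}
\label{main}
Assume that the envelope is light, or else that it has some index $\beta>1$ and the discipline
is processor sharing. Then the tails are bounded by $\bar u(k)=C\exp(-cL^k)$. For every
$A>0$ there is $C$ such that, for all $N$ and $t$,
\[
\PP\Bigl(X^*_t>\frac{\log\log N}{\log L}+C\Bigr)\le CN^{-A}.
\]
\end{thm}

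For heavy envelopes and arbitrary service, let $\alpha_l=\min\{1,(\alpha-l+1)^+\}$ for $l\ge1$, and
\[
\chi(z)=(L-1)\sum_{l\ge1}\alpha_lz^{-l}\,,\qquad z\ge1\,.
\]
This function is decreasing, with $\chi(1)=(L-1)\alpha$ and $\chi(L)<1$. If $\beta>L/(L-1)$, then
there is a unique $\kappa\in(1,L)$ such that $\chi(\kappa)=1$.

\begin{thm}
\label{heavy}
Assume that the envelope has index $\beta>1$.
\\
(a) If $\beta>L/(L-1)$, the tails are bounded by $C\exp(-c\kappa^k)$, and
$X^*_t\le\log\log N/\log\kappa+C$ with probability at least $1-CN^{-c}$.
\\
(b) If $\beta=L/(L-1)$, the tails are bounded by $C\ee^{-ck}$.
\\
(c) If $\beta<L/(L-1)$, the tails are bounded by $Ck^{-\vartheta}$, where
$\vartheta=\alpha/(1-(L-1)\alpha)$.
\\
In cases (b) and (c), for every $\varepsilon>0$ we have $X^*_t\le N^{1/\alpha-(L-1)+\varepsilon}$ with
probability at least $1-CN^{-c}$.
\end{thm}

\subsection{Optimality, and an extension to networks}

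The base $L$ and the constant $1/\log L$ in Theorem~\ref{main} are attained by the Markovian
network~\cite{VDK,LM}. The three tails of Theorem~\ref{heavy} are attained by Poisson arrivals,
FIFO service, and i.i.d.\ sizes with tail $(1+y/\alpha)^{-\beta}$. Indeed this law has a
decreasing hazard rate, so that by~\cite{BLP12} and Theorems~1.1--1.3 in~\cite{BLP13} the limit
equilibrium tail is respectively $\exp(-\kappa^{k+o(k)})$, exponential, and $k^{-\vartheta+o(1)}$.
Thus, as far as these exponents are concerned, no adversary does worse than this stochastic model.

The threshold $L/(L-1)$ cannot be lowered for the longest queue either. Let $\beta<L/(L-1)$,
$x=N^{1/\beta}$ and $m=\lfloor x/2\rfloor$. Send one customer of size $x$ at each of the times
$1,\ldots,m$, then evenly spaced customers of size $1$ at rate $N\rho/2$, and serve in FIFO
order at rate $1$. This input has an envelope of index $\beta$. With high probability, between
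$m/2$ and $m$ queues are blocked until time $x$, and these receive at least $cNx(m/N)^L$ customers.
One of them thus reaches the length $cN^{(1-(L-1)\alpha)/\beta}$.

Since the input is arbitrary, it may be the output of other queues. Consider a fixed number of
pools of $N$ queues each, in the spirit of Martin and Suhov~\cite{MS}. The adversary gives each
entering customer an increasing sequence of pools to visit, and a size at most $B$ for each of
them. In each pool the customer samples $L$ queues afresh and joins the shortest.
The adversary controls the service as before. It also chooses the transit times, which are at
most $1$ and such that no two arrivals are simultaneous.

\begin{cor}
\label{net}
Assume that at most $BN$ customers enter in any unit of time, and that those who enter during an
interval $I$ bring at most $N(\rho|I|+b)$ work to each pool. Then for every $A>0$, with
probability at least $1-CN^{-A}$, no queue exceeds $\log\log N/\log L+C$ during $[0,N^A]$.
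\end{cor}

\section{A Lyapunov function for one queue}
\label{Slyap}

\subsection{Consequences of the assumptions}

We extend the network to negative times by leaving it empty, with $\nu=0$.
Let $\Pi_i$ be the point process of the times and sizes of the arrivals at queue $i$. Its compensator
is $r_i(t,y)\,\nu(dt,dy)$, where $r_i/N$ is the conditional probability of joining queue $i$.
A customer can only join a queue that it has sampled, and all its other samples must be at least as long.
Therefore
\begin{equation}
\label{rates}
r_i\le L\,R_{t-}(X_i(t-))^{L-1}\le L\,,
\qquad
\sum_{i\,:\,X_i(t-)\ge k}r_i\le NR_{t-}(k)\,.
\end{equation}
We use no other property of the routing. By (\ref{env}), for nondecreasing $\varphi\ge0$,
\begin{equation}
\label{mono}
\int_{(s,t]\times(0,\infty)}\varphi(y)\,\nu(du,dy)\le(t-s+1)\int\varphi\,dH\,.
\end{equation}

Let $h=\bar H(0)$ and $n(dt)=\nu(dt\times(0,\infty))$. To absorb bursts of arrivals, we use the
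predictable processes
\[
D_t=\sup_{s\le t}\bigl\{n((s,t])-h(t-s)\bigr\}\in[0,h]\,,
\qquad
\omega_t=\ee^{2L(D_t-h)}\in[\ee^{-2Lh},1]\,.
\]
We have $dD\ge dn-h\,dt$. The jumps of $D$ are the atoms of $n$, which are at most $1/N\le1/(2L)$.
Since $1-\ee^{-a}\ge a/2$ on $[0,1]$, we obtain the inequality between measures
\begin{equation}
\label{omega}
d\omega_t\ge L\omega_t\,n(dt)-2Lh\,\omega_t\,dt\,.
\end{equation}

\subsection{The construction}

\begin{lem}
\label{lyap}
Let $M\ge1$. There exist constants $k_1$, $v_0$ and $C_1\ge1$, a nondecreasing
$\psi:\NN\to[0,M]$ with $\psi(0)=0$ and increments at most $1$, and a nondecreasing $g\ge0$ with
$\int g\,dH\le h+2$, for which the following holds. For each queue there are nonnegative c\`adl\`ag
adapted processes $V_i$ and $F_i$ and a predictable process $\Gamma_i\ge0$ such that:
\\
(a) $W_i\le C_1V_i$, and $V_i\le v_0$ when the queue is empty.
\\
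(b) $F_i\ge\psi(X_i)$, and $F_i\ge M$ whenever $V_i>v_0$ or $X_i\ge k_1$.
\\
(c) $\Delta_i(t,y):=\psi(X_i(t-))\,y+g(y)+\Gamma_i(t)\le C_1(1+y)$, and for $s\le t$
\[
V_i(t)-V_i(s)\le\int_{(s,t]\times(0,\infty)}\Delta_i\,d\Pi_i-\int_s^tF_i\,du-L\int_{(s,t]}\Gamma_i\,dn\,.
\]
\end{lem}

\begin{proof}
We drop the index $i$. Sums over $w$ run over the residual sizes in the queue.

{\em The length term.} Choose $\ell\ge1$ such that $M\int(y-\ell)^+H(dy)\le1$, and set
\[
\psi(k)=\min\Bigl\{M,\frac1\ell\sum_{j=1}^k\frac1j\Bigr\}\,,
\qquad
V^0=\psi(X)\sum_w\min\{w,\ell\}+M\sum_w(w-\ell)^+ .
\]
Let $k_1$ be the least $k$ such that $\psi(k)=M$. Service decreases $V^0$ at rate at least $\psi(X)$, and
departures do not increase it. Since $(\psi(X+1)-\psi(X))\,\ell\,(X+1)\le1$, an arrival of size $y$
increases $V^0$ by at most $\psi(X)y+M(y-\ell)^++1$.

{\em The starvation terms.} Let $\theta=2Lh+1$ and $y_1=1$. For $m=1,\ldots,k_1$ in turn, set
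$B_m=M\exp(2Lh+\theta k_1y_m)$, choose $z_m\ge y_m$ such that
$2\theta B_m\int(y-z_m)^+H(dy)\le1/k_1$, and set $y_{m+1}=2z_m+1$. Define
\begin{gather*}
U_m=\sum_w\min\{w,(2z_m-w)^+\}\,,
\qquad
\varphi_m=\ee^{-\theta U_m}\min\Bigl\{1,\sum_w(w-2z_m)^+\Bigr\}\in[0,1]\,,
\\
V^m=2\theta B_m\sum_w(w-z_m)^++B_m(1-\omega\varphi_m)\,.
\end{gather*}
The derivative of $V^m$ with respect to a residual size $w<z_m$ is $\theta B_m\omega\varphi_m$.
With respect to $w>z_m$ it is at least $2\theta B_m-\theta B_m\ge\theta B_m\omega\varphi_m$.
Moreover $\varphi_m=0$ for an empty queue. Hence service decreases $V^m$ at rate at least
$\theta B_m\omega\varphi_m$, and departures and removals do not increase it.

We use $d(\omega\varphi_m)=\varphi_m(t-)\,d\omega+\omega_t\,d\varphi_m$. An arrival of size $y$
contributes at most $2\theta B_m(y-z_m)^++B_m\omega_t\varphi_m(t-)$ to $dV^m$. By (\ref{omega}), the
variation of $\omega$ contributes at most
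\[
-LB_m\omega_t\varphi_m(t-)\,n(dt)+(\theta-1)B_m\omega\varphi_m\,dt\,.
\]

{\em Conclusion.} These bounds give (c), with
\begin{gather*}
V=\sum_{m=0}^{k_1}V^m,\qquad
F=\psi(X)+\omega\sum_{m\ge1}B_m\varphi_m\,,\qquad
\Gamma(t)=\omega_t\sum_{m\ge1}B_m\varphi_m(t-)\,,
\\
g(y)=1+M(y-\ell)^++2\theta\sum_{m\ge1}B_m(y-z_m)^+ .
\end{gather*}
We have $W/\ell\le V\le C(1+W)$, and we take $v_0=C(1+k_1y_{k_1+1})$. This gives (a).

If $X\ge k_1$ then $F\ge M$. Assume that $X<k_1$ and $V>v_0$. Then some residual size exceeds
$y_{k_1+1}$, and one of the $k_1$ intervals $(y_m,y_{m+1}]$ contains no residual size. For this $m$
we have $U_m\le k_1y_m$, and the minimum in the definition of $\varphi_m$ equals $1$. Thus
$B_m\omega\varphi_m\ge M$, which proves (b).
\end{proof}

\section{The control of the bulk}
\label{Sbulk}

\subsection{Counting rare events}

The queues are not independent, but exponential supermartingales allow us to count as if they were.
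For a bounded predictable $f(t,y)$ vanishing outside a bounded time interval, let
\[
\EX_i(f)=\exp\Bigl(\int f\,d\Pi_i-\int(\ee^f-1)\,r_i\,d\nu\Bigr).
\]
For any set $S$ of queues, $\EE\prod_{i\in S}\EX_i(f_i)\le1$. Indeed, this product has the same
form for the point process of all arrivals, marked by destination and size. If in it we replace
the exponential of the compensator term by its Dol\'eans exponential, which is smaller, we
obtain a positive local martingale (see \cite{JS}, Chapter~II). For an event $E$, define
\[
\PP^*_i(E)=\inf\Bigl\{\sum_nc_n\ :\ c_n\ge0,\ \One_E\le\sum_nc_n\EX_i(f_n)\text{ a.s.}\Bigr\}.
\]

\begin{lem}
\label{count}
The function $\PP_i^*$ is countably subadditive and $\PP\le\PP^*_i$. If $\PP_i^*(E_i)\le p$ for all $i$,
then $\PP(\sum_i\One_{E_i}\ge aN)\le(\ee p/a)^{aN}$ for $a\ge p$.
\end{lem}

\begin{proof}
The first statements are clear. Expanding products gives $\PP(\bigcap_{i\in S}E_i)\le p^{|S|}$.
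Hence $\EE\prod_i(1+(z-1)\One_{E_i})\le\ee^{zpN}$ for $z\ge1$, and we take $z=a/p$ in the Markov inequality.
\end{proof}

We shall use two simple bounds. Consider the arrivals at queue $i$ which fall in some predictable set,
bounded in time, whose $r_i\nu$-measure is at most a constant $m$. Taking $f$ equal to $\log(1+1/m)$,
or to $1$, on this set and to $0$ elsewhere, we get
\begin{equation}
\label{simple}
\PP_i^*(\text{at least one such arrival})\le\ee m\,,
\qquad
\PP_i^*(\text{at least $k$ such arrivals})\le\ee^{-k+2m}.
\end{equation}

\subsection{Typical queues}

Let $m_1=2h+\int y\,H(dy)$, and fix $0<\sigma<1$ such that $L\sigma^{L-1}\le\min\{1/2,1/(8m_1)\}$. Set
\begin{gather*}
\rho'=\frac{1+\rho}2\,,\qquad
\varepsilon_0=\frac{\sigma(1-\rho)}2\,,\qquad
K_1=\frac{2L}\sigma\,,\qquad
K_2=\frac{K_1}{1-\rho'}\,,
\\
C_2=L(h+2)+(K_1+1/\rho)\,bLh\,,\qquad
M_0=2(1+K_2)(C_2+1)\,.
\end{gather*}
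Take $M\ge M_0$ in Lemma~\ref{lyap}. It is important that the above constants do not depend on $M$.
For $x_j=2^j$, set
\[
e_j=L(h+2)+2\delta x_j+(K_1+1/\rho)\,b\,(M+Lh+2\delta x_j)\,,
\qquad
\bar e_j=(1+K_2)e_j\,,
\]
where $\delta>0$ is fixed so small that for all large $j$
\begin{equation}
\label{small}
(1+K_2)(v_0+2\bar e_j)+2\bar e_j\le x_j\,.
\end{equation}

Fix a real time $t$, and let $t_j=t-4x_j$ and $I_j=(t_{j+1},t_j]$, of length $4x_j$.
Let $\eta_j>0$ be a truncation level. Queue $i$ is {\em typical at scale $j$\/} if it receives no customer
of size larger than $\eta_j$ during $I_j$ and if, for both $f=\Delta_i$ and $f=1$,
\begin{equation}
\label{typ}
\sup_{s\in I_j}\Bigl|\int_{(t_{j+1},s]\times(0,\eta_j]}f\,(d\Pi_i-r_i\,d\nu)\Bigr|\le\delta x_j\,.
\end{equation}
Let $\mathcal A_{i,j}$ be the complementary event, and $\TT_j$ the set of queues which are typical at all
scales $j'\ge j$.

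\begin{lem}
\label{atyp}
We can choose $(\eta_j)$ and a summable sequence $(\varepsilon_j)_{j\ge1}$ so that, for large $j$,
\[
\One_{\mathcal A_{i,j}}\le\sum_{n=1}^5c_n\EX_i(f_n)\,,
\qquad
\sum_{n=1}^5c_n\le\varepsilon_j\,,
\qquad
\int(\ee^{f_n}-1)^+d\nu\le Cx_j\,,
\]
with $f_n$ vanishing outside $I_j$. We can take $\varepsilon_j=Cx_j^{-\alpha}$ if the envelope has index $\beta$,
and $\varepsilon_j=C\exp(-c(\log x_j)^q)$ if it is light.
\end{lem}

\begin{proof}
Write $x=x_j$. For a parameter $p\ge1$, let $\eta'=\delta x/p$ and define $\eta_j$ by $C_1(1+\eta_j)=\eta'$. Set
\[
m=L(4x+1)\bar H(\eta_j)\,,
\qquad
v=L(4x+1)\int\min\{1,C_1(1+y)/\eta'\}^2\,H(dy)\ge m\,.
\]
The first bound in (\ref{simple}) accounts for large customers, with coefficient $\ee m$ and a function $f_1$ such
that $\int(\ee^{f_1}-1)\,d\nu\le1$.

Let $f$ be one of the two integrands in (\ref{typ}), restricted to $I_j\times(0,\eta_j]$ and stopped when the
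bound (\ref{typ}) is first exceeded. Then $0\le f\le\min\{C_1(1+y),\eta'\}$. Define $\lambda$ by
$\ee^{\lambda\eta'}=1+1/v$. We have
\[
\ee^{\pm\lambda f}-1\mp\lambda f\le(f/\eta')^2/v\,,
\]
and by (\ref{mono}) the integral of the right-hand side against $L\nu$ is at most $1$. If (\ref{typ}) fails, one of
the two variables $\EX_i(\pm\lambda f)$ is therefore at least $\ee^{\lambda\delta x-1}\ge v^{-p}/\ee$.
Since $v\ge c/\eta'^2$, the number $\lambda$ is bounded, and so $\int(\ee^{\pm\lambda f}-1)^+d\nu\le Cx$.
The sum of the five coefficients is $\ee m+4\ee v^p$.

In general we take $p=1$. Summability then follows from
$\sum_jx_j\min\{1,(1+y)/x_j\}^2\le C(1+y)$.
For index $\beta$ and fixed $p$, we have $m\le Cx^{-\alpha}$ and $v\le Cx^{-\min\{\alpha,1\}/2}$, and we take $p$ large.
For a light envelope we take $p=x^{1/4}$, so that $m\le Cx\bar H(cx^{3/4})$ and $v\le Cx^{-1/2}$.
\end{proof}

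We choose $j_0$ so large that (\ref{small}) and Lemma~\ref{atyp} hold for $j\ge j_0$. By Lemma~\ref{count}, we can
also require that
\begin{equation}
\label{good}
\PP\bigl(|\TT_{j_0}|<(1-\varepsilon_0)N\bigr)\le\ee^{-N}.
\end{equation}

\subsection{Contraction across scales}

The next two lemmas are pathwise. We fix a set $\TT$ of at least $(1-\varepsilon_0)N$ queues, and a bar denotes
the average over $\TT$.

\begin{lem}
\label{drift}
Let the queues of $\TT$ be typical at scale $j$. For $i\in\TT$ and $t_{j+1}\le s\le s'\le t_j$,
\begin{align}
V_i(s')-V_i(s)&\le\int_s^{s'}\bigl(C_2+K_1\bar F-F_i/2\bigr)\,du+e_j\,,
\label{ind}\\
\bar V(s')-\bar V(s)&\le\int_s^{s'}\bigl(C_2-(1-\rho')\bar F\bigr)\,du+e_j\,.
\label{avg}
\end{align}
If $R_u(X_i(u))\le\sigma$ on $[s,s']$, then (\ref{ind}) holds without the term $K_1\bar F$.
\end{lem}

\begin{proof}
Write $\psi_i=\psi(X_i(u-))$. In Lemma~\ref{lyap}~(c), typicality allows us to replace $\Pi_i$ by $r_i\nu$ at the cost of
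$2\delta x_j$. Since $r_i\le L$, the terms in $\Gamma_i$ then have a nonpositive sum. Using (\ref{mono}) for $g$, we get
\begin{equation}
\label{basic}
V_i(s')-V_i(s)\le\int_{(s,s']\times(0,\infty)}r_i\psi_i\,y\,d\nu-\int_s^{s'}F_i\,du+L(h+2)(s'-s+1)+2\delta x_j\,.
\end{equation}

We claim that
\begin{equation}
\label{two}
r_i\psi_i\le\psi_i/2+K_1\bar\psi\,,
\qquad
\overline{r\psi}\le(\rho'/\rho)\,\bar\psi\,.
\end{equation}
If $R(X_i)\le\sigma$ then $r_i\le1/2$. Otherwise at least $\sigma N/2$ queues of $\TT$ are as long as queue $i$, so that
$\psi_i\le2\bar\psi/\sigma$. This gives the first bound.
For the second, it is enough to replace $\psi$ by the indicator of $\{X\ge k\}$. If $R(k)\le\sigma$, all the $r_i$ involved
are at most $1/2$. Otherwise $\TT$ contains at least $N(R(k)-\varepsilon_0)\ge NR(k)\rho/\rho'$ queues of length at least $k$,
and we use the second inequality in (\ref{rates}).

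Next, apply (\ref{load}) to each of the intervals which make up the level set $\{u\in(s,s']:\psi_i>a\}$, and integrate over $a$.
The integral of the number of these intervals is at most $M$ plus the upward variation of $\psi_i$.
This variation is at most the number of arrivals at queue $i$, which we bound by (\ref{typ}) with $f=1$. Hence
\[
\int_{(s,s']\times(0,\infty)}\psi_i\,y\,d\nu\le\rho\int_s^{s'}\psi_i\,du+b\bigl(M+Lh(s'-s+1)+2\delta x_j\bigr)\,.
\]
By averaging, the same holds for $\bar\psi$. We insert (\ref{two}) and these bounds in (\ref{basic}) and in its average,
and use $F_i\ge\psi(X_i)$.
\end{proof}

\begin{lem}
\label{contr}
Let $j\ge j_0$ and $|\TT_j|\ge(1-\varepsilon_0)N$, and let $i\in\TT_j$.
\\
(a) We have $V_i(t_{j'})\le x_{j'}$ for all $j'\ge j$.
\\
(b) If $k\ge k_1$ and $R_u(k)\le\sigma$ on $[t_{j+1},t_j]$, then $X_i(u)<k$ for some $u$ in this interval.
\end{lem}

\begin{proof}
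Take $\TT=\TT_j$. For large $j'$ the network is empty at time $t_{j'}$, so (a) holds. We proceed by downward induction
on $j'$. All steps are alike, and we write the last one. Assume that $V_i(t_{j+1})\le2x_j$ for all $i\in\TT$, and set
$Y_i=V_i+K_2\bar V$. The terms in $\bar F$ cancel when we combine (\ref{ind}) and (\ref{avg}):
\begin{equation}
\label{Y}
Y_i(s')-Y_i(s)\le\int_s^{s'}\bigl((1+K_2)C_2-F_i/2\bigr)\,du+\bar e_j\,.
\end{equation}
Since $M\ge M_0$, the integrand is at most $-(1+K_2)$ when $V_i>v_0$. Consider the barrier
\[
\Lambda(u)=(1+K_2)\max\{2x_j-(u-t_{j+1}),\,v_0+2\bar e_j\}\,.
\]
All the $Y_i$ are at most $\Lambda$ at time $t_{j+1}$. Suppose that one of them reaches $\Lambda+2\bar e_j$ during $I_j$.
Let $\tau$ be the first time this happens, $i$ the queue concerned, and $s=\sup\{u\le\tau:Y_i(u)\le\Lambda(u)\}$.
On $(s,\tau)$ we have $Y_i>\Lambda$ and $\bar Y<\Lambda+2\bar e_j$, hence
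\[
V_i=Y_i-\frac{K_2}{1+K_2}\,\bar Y>\frac\Lambda{1+K_2}-2\bar e_j\ge v_0\,.
\]
Apply (\ref{Y}) up to $\tau$, starting from times equal or increasing to $s$ at which $Y_i\le\Lambda$. This gives
\[
Y_i(\tau)\le\Lambda(s)-(1+K_2)(\tau-s)+\bar e_j\le\Lambda(\tau)+\bar e_j\,,
\]
a contradiction. Thus $V_i(t_j)\le Y_i(t_j)<\Lambda(t_j)+2\bar e_j\le x_j$ by (\ref{small}), and (a) is proved.

If (b) fails, then $F_i\ge M$ and $R_u(X_i(u))\le\sigma$ throughout the interval. The last statement of Lemma~\ref{drift}
and (a) give $V_i(t_j)\le2x_j-4x_j+e_j<0$, which is impossible.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{bulk}}

Take $M\ge M_0$ so large that $(1+C_2)/(1-\rho')\le M\varepsilon/3$. By Lemmas~\ref{count} and~\ref{atyp}, there is $j\ge j_0$ such that,
with probability at least $1-\ee^{-N}/2$, at most $\min\{\varepsilon_0,\varepsilon/3\}N$ queues lie outside $\TT_j$.
On this event, (\ref{avg}) and Lemma~\ref{contr}~(a) give
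\[
(1-\rho')\int_{I_j}\bar F\,du\le2x_j+4C_2x_j+e_j<4(1+C_2)x_j\,.
\]
Hence $\bar F\le M\varepsilon/3$ at some time in $I_j$. At that time, at most $\varepsilon N/3$ queues of $\TT_j$ have length at least $k_1$.
Moreover $W_i(t_j)\le C_1x_j$ on $\TT_j$. So all but $2\varepsilon N/3$ queues satisfy
\[
X_i+W_i\le k_1+C_1x_j+\Xi_i\quad\text{on }[t,t+1]\,,
\qquad
\Xi_i=\int_{(t_{j+1},t+1]\times(0,\infty)}(1+y)\,d\Pi_i\,.
\]
A large value of $\Xi_i$ requires a large customer or many customers. By (\ref{simple}), $\PP^*_i(\Xi_i>K')$ tends to $0$ as $K'\to\infty$,
uniformly in $N$, $t$ and the adversary. By Lemma~\ref{count}, for large $K'$ at most $\varepsilon N/3$ of the $\Xi_i$ exceed $K'$,
with probability at least $1-\ee^{-N}/2$. This completes the proof.

\section{The tails and the longest queue}
\label{Stail}

We now take $M=M_0$, and assume that the envelope has some index $\beta>1$. A light envelope has every index, and for it we
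use the last choice in Lemma~\ref{atyp}. By Theorem~\ref{bulk} we can fix $k_0\ge k_1$ such that for all $t$
\begin{equation}
\label{k0}
\PP\Bigl(\sup_{t\le s\le t+1}R_s(k_0)>\sigma\Bigr)\le\ee^{-N}.
\end{equation}
Let $0<\gamma<1$, $\phi=N^{\gamma-1}$ and $T=\lceil\exp(N^{\gamma/2})\rceil$. We may assume that $N$ is large, since small values are
absorbed in the constants.

\subsection{Climbing through several levels}

Let $k\ge k_0$, $n\ge1$, and $a_0\ge\cdots\ge a_{n-1}>0$, and set $\lambda_l=La_l^{L-1}$. Let $\Omega_t$ be the event that
$R_s(k+l)\le a_l$ for all $l<n$ and $s\in[t-T,t+1]$.

\begin{lem}
\label{climb}
There are events $E_i$ with $\PP^*_i(E_i)\le\pi+CT^{-\alpha}$ for which the following holds on $\Omega_t$, outside an event of
probability at most $(T+2)\ee^{-N}$: if queue $i$ has length at least $k+n$ at some time in $[t,t+1]$, then $E_i$ occurs.
For arbitrary service we can take
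\begin{equation}
\label{pi}
\pi=C\sum_{j\ge j_0}\varepsilon_{j-1}\min_{S\subset\{0,\ldots,n-1\}}\ \prod_{l\in S}\frac{Cx_j\lambda_l}{|S|}\,,
\end{equation}
the empty product being $1$. For processor sharing we can take, for any $C\le Q\le(\log N)^2$,
\begin{equation}
\label{pips}
\pi=\ee\prod_{l<n}(m_1Q\lambda_l)+C\ee^{-cQ}.
\end{equation}
The constants do not depend on $k$, $n$ or $(a_l)$.
\end{lem}

\begin{proof}
By (\ref{good}) and (\ref{k0}), we may assume that $|\TT_{j_0}|\ge(1-\varepsilon_0)N$ and that $R_s(k_0)\le\sigma$ on $[t-T,t+1]$.
Let $J$ be the largest $j$ such that $8x_j\le T$. By Lemma~\ref{contr}~(b), if $i\in\TT_j$ with $j_0\le j\le J$, then
$X_i(s_0)<k_0$ for some $s_0\in[t-8x_j,t]$.

{\em Arbitrary service.} Call an arrival at queue $i$ an $l$-arrival if, just before it, $X_i=k+l$ and $R(k+l)\le a_l$.
This condition is predictable, and under it $r_i\le\lambda_l$. Let $\mathcal C_{i,j}$ be the event that there is an $l$-arrival
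in $(t-8x_j,t+1]$ for every $l<n$. A queue of $\TT_J$ which reaches $k+n$ realizes $\mathcal C_{i,j}$ for the least $j\ge j_0$ such that
$i\in\TT_j$. So we can take
\[
E_i=\{i\notin\TT_J\}\cup\mathcal C_{i,j_0}\cup\bigcup_{j_0<j\le J}\bigl(\mathcal A_{i,j-1}\cap\mathcal C_{i,j}\bigr)\,.
\]
The first event contributes at most $\sum_{j\ge J}\varepsilon_j\le CT^{-\alpha}$.

Fix $j$ and a nonempty set $S$ of levels. Let $f$ be one of the functions which Lemma~\ref{atyp} provides for $\mathcal A_{i,j-1}$,
or $f=0$ if $j=j_0$. The integral of $\ee^f$ against $\nu$ over the times in $(t-8x_j,t+1]$ is at most $z=Cx_j$.
On this time interval let $f'=\log(1+|S|/(z\lambda_l))$ when the condition for an $l$-arrival holds with $l\in S$, and let $f'=0$ otherwise.
Then $(\ee^{f'}-1)r_i\le|S|/z$, and hence
\[
\EX_i(f)\exp\Bigl(\int f'd\Pi_i\Bigr)
=\EX_i(f+f')\exp\Bigl(\int\ee^f(\ee^{f'}-1)\,r_i\,d\nu\Bigr)
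\le\ee^{|S|}\,\EX_i(f+f')\,.
\]
On $\mathcal C_{i,j}$ we have $\exp(\int f'd\Pi_i)\ge\prod_{l\in S}|S|/(z\lambda_l)$. Therefore
\[
\PP^*_i(\mathcal A_{i,j-1}\cap\mathcal C_{i,j})\le\varepsilon_{j-1}\prod_{l\in S}\frac{\ee z\lambda_l}{|S|}\,,
\]
and the same holds for $\mathcal C_{i,j_0}$ with $\varepsilon_{j_0-1}$ replaced by $1$. This proves (\ref{pi}).

{\em Processor sharing.} Let $Q\ge2k_0$, and let $j$ be the least index such that $x_j\ge\ee^{Q/8}$. In the stated range of $Q$ we have
$j_0\le j\le J$. The event $\{i\notin\TT_j\}$ contributes at most $C\ee^{-\alpha Q/8}$, and we now assume that $i\in\TT_j$.
For $u\le t$, let
\[
\mathcal W_u=\{(s,y):t-8x_j<s\le u+1,\ s+Qy>u\}\,.
\]
Cutting time into unit intervals, (\ref{env}) gives $\nu(\mathcal W_u)\le h+\sum_{m\ge0}\bar H(m/Q)\le m_1Q$.
Let $Z_u$ count the arrivals at queue $i$ in $\mathcal W_u$ which find $X_i\ge k_0$ and $R(k_0)\le\sigma$.
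By the choice of $\sigma$ and (\ref{simple}), $\PP_i^*(Z_u\ge Q/2)\le\ee^{-Q/4}$. The union of these events over
$u=t,t-1,\ldots,t-8x_j$ contributes at most $C\ee^{-Q/8}$. We assume that none of them occurs.

Then $X_i\le Q$ on $[s_0,t+1]$. Indeed, suppose that $Q$ is first exceeded at a time $\tau$, which lies in one of the intervals $[u,u+1]$.
Among the customers present at $\tau$, at most $k_0$ arrived by time $s_0$ or found fewer than $k_0$ customers, as is seen by considering the youngest of these.
Each of the others has been served at rate at least $1/Q$ and is still there, so it is counted in $Z_u$.
This gives $X_i(\tau)<k_0+Q/2\le Q$, a contradiction.

Now let $X_i\ge k+n$ at some time in $[t,t+1]$. For $l<n$, the $(k+l+1)$-th oldest customer present arrived after $s_0$ and found at least $k+l$ customers.
By the bound $X_i\le Q$, its arrival time and size lie in $\mathcal W_t$. Put $l(s)=\min\{X_i(s-)-k,n-1\}$.
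Let $f'=\log(1+1/(m_1Q\lambda_{l(s)}))$ on the part of $\mathcal W_t$ where $l(s)\ge0$ and $R_{s-}(k+l(s))\le a_{l(s)}$, and $f'=0$ elsewhere.
Then $\int(\ee^{f'}-1)r_i\,d\nu\le1$. As $(\lambda_l)$ is nonincreasing, these $n$ customers ensure that
$\EX_i(f')\ge\ee^{-1}\prod_{l<n}(m_1Q\lambda_l)^{-1}$. This proves (\ref{pips}).
\end{proof}

We record two consequences of (\ref{pi}) and of $\varepsilon_j\le Cx_j^{-\alpha}$. The minimum over $S$ is at most
$\prod_{l<n}\min\{1,Cx_j\lambda_l\}$, and $\min\{1,a\}\le a^{\alpha_l}$. Since $\sum_l\alpha_l=\alpha$, for $n\ge\alpha$ the $j$-th term of (\ref{pi}) is at most
$C\min\{P,x_j^{-\alpha}\}$, where $P=\prod_{1\le l\le n}\lambda_{n-l}^{\alpha_l}$. Thus
\begin{equation}
\label{U1}
\pi\le CP\log(1/P)\qquad\text{if }P\le1/2\,.
\end{equation}
Next, let $\alpha+1\le m\le n$, and take $S$ empty or equal to the last $m$ levels. Then
\begin{equation}
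\label{U2}
\pi\le C\sum_jx_j^{-\alpha}\min\{1,Cx_j\lambda_{n-m}/m\}^{\alpha+1}\le C(\lambda_{n-m}/m)^\alpha,
\end{equation}
where $C$ does not depend on $m$.

\subsection{The induction on levels}

Let $(a_n)_{n\ge0}$ be positive and nonincreasing, with $a_n\le Cn^{-c}$. Let $n_1$ be the least $n$ such that $a_n\le\phi$.
Write $\pi_n$ for the value of $\pi$ which Lemma~\ref{climb} gives for $a_0,\ldots,a_{n-1}$.

\begin{lem}
\label{layer}
Assume that there is $n_0\ge1$, independent of $N$ and $\gamma$, such that $\pi_n\le a_n/20$ for $n_0\le n\le n_1$.
Then there is $k\ge k_0$, independent of $N$ and $\gamma$, such that with probability at least $1-C\exp(-N^\gamma/2)$
\begin{equation}
\label{prof}
R_s(k+n)\le\max\{a_n,\phi\}\qquad\text{for all }n\ge0\text{ and }s\in[t-T,t+1]\,.
\end{equation}
Moreover, let $m\ge1$, and let $\pi'$ be the value of $\pi$ for $m$ levels whose bounds all equal $\phi$. Then
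\begin{equation}
\label{top}
\PP(X^*_t\ge k+n_1+m)\le N\pi'+CNT^{-\alpha}+C\exp(-N^\gamma/2)\,.
\end{equation}
\end{lem}

\begin{proof}
By Theorem~\ref{bulk}, choose $k\ge k_0$ such that on any unit interval $R(k)$ exceeds $a_{n_0}$ with probability at most $\ee^{-N}$.
This settles the levels $n<n_0$ on such an interval.

Let $n_0\le n\le n_1$. For large $N$ we have $n_1\le T$ and $\pi_n+CT^{-\alpha}\le\max\{a_n,\phi\}/10$. Consider the event that the bounds
of (\ref{prof}) at the levels $l<n$ hold on $[s-T,s+1]$, while the bound at level $n$ fails on $[s,s+1]$.
By Lemmas~\ref{climb} and~\ref{count}, its probability is at most
\[
(\ee/10)^{N\phi}+(T+2)\ee^{-N}\le\exp(-N^\gamma)+(T+2)\ee^{-N}.
\]
Let $\mathcal J_n=[t-(n_1+1-n)T,\,t+1]$. If for some $n\le n_1$ the bound at level $n$ fails on $\mathcal J_n$, consider the least such $n$.
Then one of the above events occurs, for some $s\in\mathcal J_n$ such that $t-s\in\NN$. There are at most $CT^3$ such events.
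This proves (\ref{prof}) for $n\le n_1$, and larger $n$ follow by monotonicity.

To obtain (\ref{top}), apply Lemma~\ref{climb} from the level $k+n_1$, and sum $\PP(E_i)$ over $i$.
\end{proof}

Note that (\ref{prof}) yields (\ref{bdd}) with $\bar u(k+n)=a_n$, and $\bar u=1$ below $k$. It remains to choose $(a_n)$.

\subsection{Proofs of the remaining results}

\subsubsection*{Proof of Theorem~\ref{main}}

Let $a_n=\exp(-L^n-\mu^n)$, where $1<\mu<L$, and $\mu>L^{1/q}$ in the light case. Then $a_n\ge\exp(-2L^n)$ and
\begin{equation}
\label{slack}
\prod_{l<n}a_l^{L-1}=\exp\Bigl(-(L^n-1)-\frac{L-1}{\mu-1}(\mu^n-1)\Bigr)\le Ca_n\exp(-c\mu^n)\,.
\end{equation}

For a light envelope, split the sum (\ref{pi}) at $x_j=x$, where $\log x=C'L^{n/q}$ and $C'$ is large.
For $x_j>x$ take $S$ empty; these terms add up to at most $C\exp(-3L^n)$.
For $x_j\le x$ take all the levels; these terms add up to at most $C(Cx)^n\prod_{l<n}a_l^{L-1}$.
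Since $n\log(Cx)=o(\mu^n)$, (\ref{slack}) gives $\pi_n=o(a_n)$.

For processor sharing, take $Q=C'L^n$ in (\ref{pips}). This is allowed for $n\le n_1$, because $L^{n_1}\le L\log N$.
For large $C'$ the second term is at most $C\exp(-3L^n)$, and (\ref{slack}) again gives $\pi_n=o(a_n)$.

In both cases Lemma~\ref{layer} yields the tail bound, and $n_1\le\log\log N/\log L+1$. Now take $\gamma=1/2$, so that
$L\phi^{L-1}\le LN^{-1/2}$. In the light case we use (\ref{U2}) with $\alpha=2A+2$ and $m=\lceil\alpha\rceil+1$.
For processor sharing we use (\ref{pips}) with $Q=(\log N)^2$ and $m=\lceil2A\rceil+3$.
Either way $\pi'\le CN^{-A-1}$, and (\ref{top}) concludes the proof.

\subsubsection*{Proof of Theorem~\ref{heavy}}

(a) Let $a_n=\exp(-\kappa^n-\mu^n)$ with $1<\mu<\kappa$, so that $\chi(\mu)>1$. In (\ref{U1}) we have
$P=L^\alpha\exp(-\kappa^n-\chi(\mu)\mu^n)$. Hence for large $n$
\[
\pi_n\le Ca_n\kappa^n\exp\bigl(-(\chi(\mu)-1)\mu^n\bigr)=o(a_n)\,.
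\]
Lemma~\ref{layer} applies, and $n_1\le\log\log N/\log\kappa+1$. Choose $\gamma$ such that $(1-\gamma)(L-1)\alpha>1$, and $m=\lceil\alpha\rceil+1$.
By (\ref{U2}), $N\pi'\le CN\phi^{(L-1)\alpha}\le CN^{-c}$, and we conclude by (\ref{top}).

(b) Here $(L-1)\alpha=1$. Let $a_n=2^{-n/m}$ for an integer $m\ge\alpha+1$. For $n\ge m$, (\ref{U2}) gives
$\pi_n\le Cm^{-\alpha}a_{n-m}=2Cm^{-\alpha}a_n$, which is at most $a_n/20$ if $m$ is large.

(c) Let $a_n=B(n+1)^{-\vartheta}$, and note that $\vartheta=\alpha+(L-1)\alpha\vartheta$. For $n\ge2\alpha+2$, (\ref{U2}) with $m=\lceil n/2\rceil$ gives
$\pi_n\le CB^{(L-1)\alpha-1}a_n$, which is at most $a_n/20$ if $B$ is large.

In cases (b) and (c), Lemma~\ref{layer} gives the tail bounds, and $n_1\le C\log N+CN^{1/\alpha-(L-1)}$.
Take $m=\lceil N^{1/\alpha-(L-1)+L\gamma}\rceil$ in (\ref{top}). By (\ref{U2}),
$N\pi'\le CN(\phi^{L-1}/m)^\alpha\le CN^{-\alpha\gamma}$. It suffices to choose $\gamma<\varepsilon/L$.

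\subsubsection*{Proof of Corollary~\ref{net}}

We include the coin tosses of the adversary in $\mathcal F_0$, so that all arrival times and sizes are predictable.
We prove by induction on the pools that, with probability at least $1-CN^{-A}$ and throughout $[0,N^A]$, each pool satisfies the
stated bound, holds at most $CN$ customers, and receives at most $CN$ customers in any unit of time.

Assume this for the pools before pool $p$. Consider a customer which is bound for pool $p$, and which at time $s$ has entered the network but not
reached that pool. During $[s-1,s]$ it either entered the network or was present in an earlier pool. So there are at most $CN$ such customers.
It follows that during an interval $I\subset[0,N^A]$ pool $p$ receives at most $N(\rho|I|+b+CB)$ work, and that it receives at most $(B+C)N$ customers in any unit of time.

Modify the strategy by cancelling all arrivals at pool $p$, starting from the first one which would violate these two bounds.
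On the event of the induction hypothesis, this changes nothing before time $N^A$.
The modified pool satisfies (\ref{load}) and (\ref{env}), with $H$ a multiple of the Dirac mass at $B$.
Apply Theorem~\ref{main}, with $2A$ in place of $A$ and $\gamma=1/2$, on each unit interval of $[0,N^A+1]$.
This gives the bound on the longest queue. It also bounds the number of customers by
$N\sum_k\bar u(k)+N^{1/2}X^*_t\le CN$, which completes the induction.

\end{document}
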